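\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{note}[definition]{Note}
\newtheorem{example}[definition]{Example}
\newtheorem{setting}[definition]{Setting}
\newtheorem{remark}[definition]{Remark}
\newtheorem{conjecture}[definition]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\avg}{avg}

\title[Ricci curvature of Hesse--Einstein manifolds]{Ricci curvature of Hesse--Einstein manifolds and the Klartag--Kolesnikov conjecture}
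\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex body in $\R^n$ with barycenter at the origin determines a Hessian manifold whose tangent bundle is K\"ahler--Einstein. For a simplex, this manifold is a standard model of constant Hessian sectional curvature, and its Ricci curvature equals $\frac{n-1}{4(n+1)}$. Klartag and Kolesnikov conjectured that this value bounds the Ricci curvature from above for every convex body. They proved it for $n=2$ and left the higher dimensions open. In this paper, we show that the conjecture is false for every $n\geq 3$, and that it remains false with any other constant. We also find the estimate that replaces it: the Ricci curvature is at most a dimensional constant divided by the relative distance to the boundary, and a generic convex body attains this rate. For the counterexamples, we truncate a vertex of a polytope and identify the first-order change of the potential with a Newton potential on a flat standard model.
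\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{Hessian manifold} is a flat affine manifold with a Riemannian metric that is locally the Hessian of a convex function. Its tangent bundle is K\"ahler, and many notions of K\"ahler geometry descend to it (see \cite{Shi07}). The counterparts of the complex space forms are the \textit{standard models} of constant Hessian sectional curvature. Furuhata and Kurose \cite{FK13} classified them for nonpositive curvature. Sakamoto \cite{Sak26} completed the list and realized every model as a quotient of a complex space form.

Once the space forms are known, one asks whether they bound the geometry of other manifolds. We study this question for \textit{Hesse--Einstein manifolds}, that is, Hessian manifolds whose tangent bundle is K\"ahler--Einstein. Those considered here are attached to convex bodies. Let $\K$ be the space of convex bodies in $\R^n$ with barycenter at the origin, endowed with the Hausdorff metric.

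\begin{fact}[\cite{WZ04,BB13,CK15}]\label{fac:existence}
For $K\in\K$, there is a smooth convex function $\psi_K$ on $\R^n$ such that
\begin{equation}\label{eq:KE}
\det\nabla^2\psi_K=e^{-\psi_K}
\end{equation}
and $\nabla\psi_K$ is a diffeomorphism onto $\inte K$. If the gradient of a convex function $\psi\colon\R^n\to\R$ pushes $e^{-\psi}d\theta$ forward to the Lebesgue measure on $K$, then $\psi$ is a translate of $\psi_K$.
\end{fact}

\begin{definition}
For $K\in\K$ and $\eta\in\inte K$, let $\Lambda_K(\eta)$ be the largest eigenvalue of the Ricci tensor of $g_K:=\nabla^2\psi_K$, relative to $g_K$, at the point $(\nabla\psi_K)^{-1}(\eta)$. We also put
\[
d_K(\eta):=1-\inf\{s>0:\eta\in sK\}.
\]
Both quantities are invariant under $GL(n,\R)$, and $d_K$ vanishes on $\partial K$.
\end{definition}

Two of the standard models will appear. We use the notation of \cite{Sak26} and write $\one:=(1,\dots,1)$.

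\begin{example}\label{exm:models}
(1) The model $\mathcal{S}^n(-\frac1{n+1})$ is $\R^n$ with the potential
\[
(n+1)\log(1+e^{\theta^1}+\dots+e^{\theta^n})-\langle\one,\theta\rangle-n\log(n+1).
\]
This is $\psi_\Sigma$ for the simplex $\Sigma:=\{\eta:\eta_k\geq-1\text{ for all }k,\ \langle\one,\eta\rangle\leq1\}$. The metric has constant sectional curvature $\frac1{4(n+1)}$, so $\Lambda_\Sigma=\frac{n-1}{4(n+1)}$.

(2) The flat model $\mathcal{R}^{n,0}(0)$ is $\R^n$ with the potential $\psi_0:=e^{\theta^1}+\dots+e^{\theta^n}$.
\end{example}

For the equation $\det\nabla^2\psi=e^{\psi}$ on a convex cone, a theorem of Calabi \cite{Cal72} shows that the Ricci curvature is nonpositive; see also \cite{KK17}. For \eqref{eq:KE}, Klartag and Kolesnikov proposed that the standard model is extremal.

\begin{conjecture}[\cite{KK19}]\label{conj}
Every $K\in\K$ satisfies $\Lambda_K\leq\frac{n-1}{4(n+1)}$.
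\end{conjecture}

They proved the conjecture for $n=2$. To our knowledge, it has been open for every $n\geq3$. We settle all of these cases in the negative.

\begin{theorem}\label{thm:false}
Let $n\geq3$ and $A\in\R$. Every neighborhood of $\Sigma$ in $\K$ contains a polytope $K$ with at most $n+3$ facets such that $\sup\Lambda_K>A$. If $n\geq4$, there is also a polytope $K\in\K$ with at most $n+3$ facets such that $\sup\Lambda_K=\infty$.
\end{theorem}

In fact, unbounded Ricci curvature is the typical behavior.

\begin{theorem}\label{thm:generic}
For $n\geq3$, there is $c_n>0$ such that
\[
\limsup_{\eta\to\partial K}\,d_K(\eta)\Lambda_K(\eta)\geq c_n
\]
for all $K$ in a dense $G_\delta$ subset of $\K$. The same holds in the space of centrally symmetric convex bodies.
\end{theorem}

The next theorem shows that this rate of growth is the largest possible. It also shows that the comparison with the standard model, which fails for the curvature, does hold for the variance function $\nabla^2\psi_K\circ(\nabla\psi_K)^{-1}$.

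\begin{theorem}\label{thm:upper}
Let $n\geq2$ and $K\in\K$.

(1) For $\xi$ in the polar body $K^\circ$, put $\ell:=1-\langle\xi,\nabla\psi_K\rangle$. Then
\[
g_K(\xi,\xi)\leq\ell-\frac{\ell^2}{n+1}.
\]
Equality holds identically if $K=\Sigma$ and $\xi$ is a vertex of $\Sigma^\circ$.

(2) Every eigenvalue of the Ricci tensor of $g_K$ at $(\nabla\psi_K)^{-1}(\eta)$ has absolute value at most $4n^2(n+3)(1+\sqrt n)/d_K(\eta)$.
\end{theorem}

Theorems~\ref{thm:false} and~\ref{thm:generic} rest on the following proposition. We call a polytope \textit{rational} if its vertices are rational.

\begin{proposition}\label{prop:key}
For $n\geq3$, there is $c_n>0$ with the following property. For every rational simple polytope $P\in\K$, there are polytopes $K_j\to P$ in $\K$, with at most two more facets than $P$, and points $\eta_j\in\inte K_j$ such that
\[
d_{K_j}(\eta_j)\to0,\qquad d_{K_j}(\eta_j)\Lambda_{K_j}(\eta_j)>c_n.
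\]
If $P=-P$, one may instead take $K_j=-K_j$ with at most four more facets.
\end{proposition}

The mechanism is as follows. Near a vertex of $P$, the Hessian structure is close to the flat model. We push one facet inward by a convex function. To first order, the variance function in the direction of an edge of that facet then decreases by a potential of a positive measure, and the Ricci curvature along the edge is proportional to the second derivative of this change. If $n\geq3$, the measure can be placed essentially away from the edge. The change is then smooth and negative along the edge and vanishes at both ends, so it cannot be concave. For $n=2$ the facet is the edge, and this is impossible.

That a small blow-up changes a canonical K\"ahler potential by a Green function, to first order, is familiar from the gluing constructions of Arezzo and Pacard \cite{AP06}. Our truncations require no gluing: the arithmetic--geometric mean inequality gives a linear inequality with the right total mass, which controls the actual solution. Theorem~\ref{thm:upper} uses classical methods. Part (1) is a gradient comparison in the manner of Kr\"oger \cite{Kro92}, and is related to Klartag's Hessian bound in \cite{Kla14}. Part (2) combines it with Calabi's third-order estimate \cite{Cal58}, which was studied for \eqref{eq:KE} in \cite{KK17}.

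The paper is arranged as follows. Section~\ref{sec:bodies} collects the basic properties of $\psi_K$ and reduces Theorems~\ref{thm:false} and~\ref{thm:generic} to Proposition~\ref{prop:key}. Section~\ref{sec:flat} produces positive Ricci curvature by deforming the flat model. Section~\ref{sec:trunc} transfers this to polytopes and proves Proposition~\ref{prop:key}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

\section{Hesse--Einstein manifolds of convex bodies}\label{sec:bodies}

In this section, we recall the curvature formulas and the toric orbifold associated with a polytope. We then deduce the first two theorems from Proposition~\ref{prop:key}. Subscripts on a potential denote derivatives in $\theta$, and $\R^n_+:=[0,\infty)^n$.

\subsection{Ricci curvature and the tangent bundle}

\begin{fact}[\cite{Shi07}]\label{fac:curv}
Let $g=\nabla^2\psi$ be a Hessian metric on a domain $U\subset\R^n$.

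(1) Its Ricci tensor is
\begin{equation}\label{eq:Ric}
\Ric_{ij}=\tfrac14 g^{ab}g^{cd}(\psi_{iac}\psi_{jbd}-\psi_{ijc}\psi_{abd}).
\end{equation}

(2) The metric $g\oplus g$ on $TU=U\times\R^n$ is K\"ahler. On functions of $\theta$, its Laplacian is $\Delta=g^{ij}\partial_{\theta^i}\partial_{\theta^j}$. If $\psi$ satisfies \eqref{eq:KE}, its Ricci tensor is $\frac12(g\oplus g)$.
\end{fact}

\begin{note}
We differentiate the logarithm of \eqref{eq:KE} up to three times. At a point where $g$ is the identity matrix, with repeated indices summed, this gives
\begin{equation}\label{eq:diff}
\begin{aligned}
\Delta\psi_i&=-\psi_i,\qquad\Delta\psi_{ij}=-\psi_{ij}+\psi_{iab}\psi_{jab},\\
\Delta\psi_{ijk}&=-\psi_{ijk}+\psi_{ijab}\psi_{kab}+\psi_{ikab}\psi_{jab}+\psi_{jkab}\psi_{iab}-2\psi_{iab}\psi_{jbc}\psi_{kca}.
\end{aligned}
\end{equation}
\end{note}

\subsection{Dependence on the convex body}

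We use the following consequence of Caffarelli's interior estimates and Schauder theory.

\begin{fact}[\cite{Caf90,Fig17}]\label{fac:reg}
Let $u_j$ be convex Alexandrov solutions of $\det\nabla^2u_j=H_j(\theta,u_j)$ on an open ball $U$. Suppose that the smooth functions $H_j$ converge in $C^\infty_\loc$ to a positive function, and that $u_j$ converges locally uniformly to a strictly convex function. Then, on each $U'\Subset U$, the $u_j$ are smooth for large $j$ and converge in $C^\infty(U')$.
\end{fact}

The bounds in the next proof are those of Wang and Zhu \cite{WZ04}.

\begin{lemma}\label{lem:cont}
Normalize $\psi_K$ so that its minimum is attained at $0$. If $K_j\to K$ in $\K$, then $\psi_{K_j}\to\psi_K$ in $C^\infty_\loc(\R^n)$.
\end{lemma}

\begin{proof}
Put $u_j:=\psi_{K_j}$, $a_j:=u_j(0)$ and $S_j:=\{u_j\leq a_j+1\}$. We have $|\nabla u_j|\leq R$ for some $R$, and $\int e^{-u_j}=|K_j|$. Hence $a_j$ is bounded below.

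On $S_j$ we have $\det\nabla^2u_j\geq e^{-a_j-1}$. John's lemma and comparison with a quadratic function give $|S_j|\leq Ce^{a_j/2}$. By convexity, $\{u_j\leq a_j+s\}\subset sS_j$ for $s\geq1$. Therefore
\[
|K_j|\leq Ce^{-a_j}|S_j|\leq Ce^{-a_j/2},
\]
so $a_j$ and $|S_j|$ are bounded. Since $S_j$ is convex and contains the ball of radius $1/R$, its diameter is bounded. Thus $u_j\geq|\theta|/C-C$.

Every subsequence therefore has a locally uniformly convergent subsequence, with limit $u$. The gradients converge almost everywhere. By dominated convergence, $\nabla u$ pushes $e^{-u}d\theta$ forward to the Lebesgue measure on $K$. Fact~\ref{fac:existence} gives $u=\psi_K$, and Fact~\ref{fac:reg} gives smooth convergence.
\end{proof}

\subsection{Toric orbifolds associated with polytopes}

Let $P\in\K$ be a rational simple polytope. We say that linear coordinates are \textit{adapted} to a vertex $v$ if $v=-\one$ and $P$ agrees with $v+\R^n_+$ near $v$. Every vertex admits such coordinates.

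\begin{fact}[\cite{Don08,Leg16}]\label{fac:orbifold}
The quotient of $T\R^n$, with the metric $g_P\oplus g_P$, by a suitable lattice in the fibers is a dense open subset of a compact toric K\"ahler--Einstein orbifold $X$. The map $\nabla\psi_P$ extends to the moment map $X\to P$. The orbifold is covered by finite quotients of $\C^n$, one for each vertex. In coordinates adapted to that vertex, $|z_k|^2=e^{\theta^k}$ and
\[
\psi_P+\langle\one,\theta\rangle=F(|z_1|^2,\dots,|z_n|^2),
\]
where $F$ is smooth on $\R^n_+$ and its first partial derivatives at $0$ are positive.
\end{fact}

For $P=\Sigma$ we have $X=\C P^n$, and this is the realization of the standard model in \cite[Section~4.1]{Sak26}. So Theorem~\ref{thm:false} involves no orbifolds.

We normalize the Riemannian measure $dV$ of $X$ so that it pushes forward to $e^{-\psi_P}d\theta$. We write $\|\mu\|$ for the total variation of a measure.

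\begin{lemma}\label{lem:green}
Let $n\geq2$. Let $\varphi\in L^1(X)$ be torus-invariant and orthogonal to the components of $\nabla\psi_P$. Suppose that $\mu:=(\Delta+1)\varphi$ is a finite signed measure. Then
\[
\|\varphi\|_{L^p}\leq C_p\|\mu\|\quad\Big(1\leq p<\frac n{n-1}\Big),\qquad\int_{B_r}|\varphi|\,dV\leq Cr^2\|\mu\|
\]
for every ball $B_r\subset X$ of radius $r$.
\end{lemma}

\begin{proof}
Let $u$ be an invariant function with $(\Delta+1)u=0$. By the Bochner formula underlying Matsushima's theorem \cite{Mat57}, the $(1,0)$-part of its gradient is holomorphic. The components $g^{ij}u_j$ depend only on $\theta$, so they are constant. Hence $u$ is a linear combination of the components of $\nabla\psi_P$.

It follows that $\varphi$ is orthogonal to the kernel of $\Delta+1$, and so it is the Green potential of $\mu$. On a compact orbifold of real dimension $2n$, the Green kernel is bounded by $C\operatorname{dist}^{2-2n}$, by the usual parametrix construction in the charts. Integrating this bound gives both estimates.
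\end{proof}

\subsection{Reduction to polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
The first assertion is Proposition~\ref{prop:key} for $P=\Sigma$.

Let $n\geq4$. By the first assertion, there is a polytope $K'\in\mathcal{K}^{n-1}$ with at most $n+2$ facets such that $\Lambda_{K'}>\frac{n-2}{4n}$ at some point. Put
\[
w:=\frac{\psi_{K'}(\theta')}n+\theta^n,\qquad\psi:=(n+1)\log(1+e^w)-n\theta^n,\qquad\sin^2\vartheta:=\frac{e^w}{1+e^w}.
\]
Then
\[
\nabla^2\psi=4(n+1)\Big(d\vartheta^2+\sin^2\vartheta\,\frac{g_{K'}}{4n}\Big),
\]
and $\det\nabla^2\psi$ is a constant multiple of $e^{-\psi}$. The image of $\nabla\psi$ is the interior of a pyramid $K$ over a dilate of $K'$. Its barycenter is $0$, because $\int\nabla\psi\,e^{-\psi}=0$. Thus $\nabla^2\psi=g_K$. The Ricci formula for a warped product gives
\[
\Lambda_K\geq\frac{n-1}{4(n+1)}+\frac n{(n+1)\sin^2\vartheta}\Big(\Lambda_{K'}-\frac{n-2}{4n}\Big),
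\]
which is unbounded above as $\vartheta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\mathcal{U}_k$ be the set of $K\in\K$ having a point $\eta$ with $d_K(\eta)<1/k$ and $d_K(\eta)\Lambda_K(\eta)>c_n$. It is open by Lemma~\ref{lem:cont}. Rational simple polytopes are dense in $\K$, as one sees by taking generic rational facet inequalities and translating by the barycenter. So $\mathcal{U}_k$ is dense by Proposition~\ref{prop:key}. Since $\K$ is locally compact, Baire's theorem shows that $\bigcap_k\mathcal{U}_k$ is a dense $G_\delta$ set. For centrally symmetric bodies, we use symmetric polytopes and the last assertion of Proposition~\ref{prop:key}.
\end{proof}

\section{Deformation of the flat standard model}\label{sec:flat}

In this section, we show that a suitable convex deformation of one facet of $\R^n_+$ creates positive Ricci curvature. Throughout, $n\geq3$.

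\begin{setting}
Put $y_k:=e^{\theta^k}=|z_k|^2$ and $\partial_k:=\partial/\partial y_k$. We identify functions and measures on $\R^n_+$ with torus-invariant ones on $\C^n$. Thus $dy$ corresponds to $\pi^{-n}$ times the Lebesgue measure. The Laplacian of the flat model is
\[
L:=\sum_k\partial_ky_k\partial_k,
\]
which is one quarter of the Euclidean Laplacian of $\C^n$. For a finite positive measure $\nu$, its \textit{Newton potential}
\[
\N\nu(z):=(n-2)!\int|z-\zeta|^{2-2n}\,d\nu(\zeta)
\]
satisfies $L\N\nu=-\nu$. For $1\leq p<\frac{2n}{2n-1}$, integration of the kernel gives
\begin{equation}\label{eq:newton}
\int_{|z|<R}\N\nu\,dy\leq CR^2\|\nu\|,\qquad\|\N\nu\|_{W^{1,p}(|z|<R)}\leq C_{p,R}\|\nu\|.
\end{equation}
\end{setting}

\subsection{First variation of the Ricci curvature}

For a function $G$ of $y$, put
\[
\B G:=y_n\sum_{k<n}\partial_kG-y_n\partial_nG-2G.
\]

\begin{lemma}\label{lem:variation}
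Let $f$ be smooth with $Lf=0$ near a point of $(0,\infty)^n$, and suppose that $f_t\to f$ in $C^3$ there as $t\to0$. Then the metric $g=\nabla^2(\psi_0+tf_t)$ satisfies
\[
\frac{\Ric_{nn}}{g_{nn}}=\frac t4\,\B(-\partial_n^2f)+o(t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Ric}, we have $4\Ric_{nn}=g^{ab}T_{ab}$, where
\[
T_{ab}:=g^{cd}(\psi_{nac}\psi_{nbd}-\psi_{nnc}\psi_{abd}).
\]
The entry $T_{nn}$ vanishes identically. For $\psi=\psi_0$, the only nonzero second and third derivatives are $\psi_{kk}=\psi_{kkk}=y_k$, and $T=0$. For $k<n$, the first variation of $T_{kk}$ is
\[
f_{kn}-f_{kkn}-f_{knn}=-y_ky_n(1+y_k\partial_k+y_n\partial_n)\partial_k\partial_nf,
\]
where the subscripts on the left denote derivatives in $\theta$. Hence the first variation of $4\Ric_{nn}/g_{nn}$ is
\[
-\sum_{k<n}(1+y_k\partial_k)\partial_k\partial_nf-y_n\sum_{k<n}\partial_k\partial_n^2f.
\]
The equation $\partial_nLf=0$ shows that the first term equals $2\partial_n^2f+y_n\partial_n^3f$. This proves the claim.
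\end{proof}

\subsection{Newton potentials of convex functions}

We use $Y=(0,Y')$ for points of the facet $\{Y_1=0\}$ of $\R^n_+$. Let $h\geq0$ be a piecewise linear convex function of $Y'\in\R^{n-1}_+$ with compact support. We associate with it two finite positive measures on the facet:
\[
\nu_h:=h\,dY',\qquad\sigma_h:=\partial^2h/\partial Y_n^2\quad\text{on }\{Y_n>0\}.
\]
For any finite positive measure $\sigma$ on the facet, put
\begin{equation}\label{eq:G}
G_\sigma(y):=\frac{n!}2\int Y_n^2\,\avg_\zeta|z-\zeta|^{-2n-2}\,d\sigma(Y).
\end{equation}
Here $z$ and $\zeta$ lie in $\C^{n-1}\times\C^3$, we have $|z_k|^2=y_k$, and the average is over all $\zeta$ with $|\zeta_k|^2=Y_k$ for every $k$.

\begin{lemma}\label{lem:intertwine}
On $(0,\infty)^n$, we have $\partial_n^2\N\nu_h=G_{\sigma_h}$.
\end{lemma}

\begin{proof}
For $j\geq0$, $\tau>0$ and $s,S\geq0$, put
\[
p^j_\tau(s,S):=\sum_{i\geq0}\frac{e^{-s/\tau}(s/\tau)^i}{i!}\cdot\frac{e^{-S/\tau}S^{i+j}}{(i+j)!\,\tau^{i+j+1}}=\frac{S^j}{j!\,\tau^{j+1}}\avg_\zeta e^{-|z-\zeta|^2/\tau}.
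\]
In the last expression, $z,\zeta\in\C^{j+1}$, $|z|^2=s$, and the average is over $|\zeta|^2=S$. Termwise differentiation gives $\partial_sp^j_\tau=-\partial_Sp^{j+1}_\tau$, and hence $\partial_s^2p^0_\tau=\partial_S^2p^2_\tau$.

Since $\int_0^\infty\tau^{-m}e^{-r^2/\tau}d\tau=(m-2)!\,r^{2-2m}$, we have
\[
\N\nu_h(y)=\int_0^\infty\!\!\int\prod_{k=1}^np^0_\tau(y_k,Y_k)\,d\nu_h(Y)\,d\tau.
\]
We may differentiate under the integral, because the first factor is $\tau^{-1}e^{-y_1/\tau}$ and $y_1>0$. Apply $\partial_n^2$ and integrate by parts twice in $Y_n$. There are no boundary terms, since $p^2_\tau$ vanishes to second order at $Y_n=0$. This replaces the last factor by $p^2_\tau(y_n,Y_n)$, and $\nu_h$ by $\sigma_h$. Integrating in $\tau$, with $m=n+2$, gives \eqref{eq:G}.
\end{proof}

The next lemma is where the assumption $n\geq3$ is needed.

\begin{lemma}\label{lem:positive}
Put $r:=Y_2+\dots+Y_{n-1}$. There are $M\geq2$ and $y^0\in(0,\infty)^n$ such that the function
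\begin{equation}\label{eq:h}
h:=\max\{0,\ 2-r-Y_n,\ M(1-r)-Y_n/M\}
\end{equation}
satisfies $\B G_{\sigma_h}(y^0)>0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the measure $dY_2\cdots dY_{n-1}$ on the set $\{1\leq r\leq2,\ Y_n=2-r\}$, and put $G:=G_\sigma$. The support of $\sigma$ does not meet the edge $E:=\{y_1=\dots=y_{n-1}=0\}$. Near $E$, formula \eqref{eq:G} therefore defines a harmonic function on $\C^{n-1}\times\C^3$, invariant under $U(1)^{n-1}\times U(3)$. So $G$ is a smooth function of $y$ up to $E$, and $(L+2\partial_n)G=0$. On $E$, this equation reads
\[
\sum_{k<n}\partial_kG=-y_n\partial_n^2G-3\partial_nG.
\]
Consequently,
\[
\B G=-\partial_n^2(y_n^2G)\qquad\text{on }E.
\]
Along $E$, the function $G$ is positive and bounded, and it is $O(y_n^{-n-1})$ at infinity. Thus $y_n^2G$ is positive for $y_n>0$ and tends to zero at both ends. Such a function is not convex, so $\B G>0$ somewhere on $E$. By continuity, $\B G(y^0)>0$ at some $y^0\in(0,\infty)^n$.

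We now compare $\sigma_h$ with $\sigma$. They agree where $r\geq1$. On a line parallel to the $Y_n$-axis with $r<1$, the mass of $\sigma_h$ is the absolute value of the slope of $h$ at $Y_n=0$. This is at most $1$, and it equals $1/M$ if $r\leq1-2/M$. Hence $\|\sigma_h-\sigma\|=O(1/M)$.

At $y=y^0$, the kernel in \eqref{eq:G} and its first derivatives are bounded uniformly in $Y$, because $|z-\zeta|^2\geq y^0_1$ and $|z-\zeta|\geq|\zeta|-|z|$. Therefore $\B G_{\sigma_h}(y^0)\to\B G(y^0)>0$ as $M\to\infty$.
\end{proof}

\subsection{Admissible potentials}

We fix $h$ and $y^0$ as in Lemma~\ref{lem:positive}. Let $\theta^0$ be the point corresponding to $y^0$, and put
\[
\kappa:=\tfrac14\min_ky^0_k,\qquad\Omega_t:=\{Y\in\R^n_+:Y_1<t\,h(Y')\}.
\]
The set $\R^n_+\setminus\Omega_t$ is convex, and $|\Omega_t|=t\|\nu_h\|$. The following definition lists the properties of the limits that we will obtain in Section~\ref{sec:trunc}.

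\begin{definition}\label{def:adm}
A convex function $\Psi$ on $\R^n$ is \textit{$t$-admissible} if the following conditions hold.

(i) $\Psi=\psi_0-\N\nu$ almost everywhere, for an invariant positive measure $\nu$ with $\|\nu\|\leq|\Omega_t|$.

(ii) $\det\nabla^2\Psi=e^{\langle\one,\theta\rangle}$ in the Alexandrov sense.

(iii) For every nonnegative $\phi\in C_c^\infty(\R^n)$,
\[
\int_{\R^n_+}\phi(\nabla\Psi)\,dy\leq\int_{\R^n_+\setminus\Omega_t}\phi\,dy,
\]
where the gradient is taken in $\theta$.
\end{definition}

\begin{proposition}\label{prop:flat}
There are $t>0$ and $c>0$, depending only on $n$, with $t\max h<\kappa$ and with the following property. Every $t$-admissible function $\Psi$ is smooth near $\theta^0$ and has positive definite Hessian there. At $\theta^0$, every component of $\nabla\Psi$ exceeds $3\kappa$, and the Ricci tensor of $\nabla^2\Psi$ has an eigenvalue larger than $c$.
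\end{proposition}

\begin{proof}
Let $t\to0$ along an arbitrary sequence, and let $\Psi_t=\psi_0-\N\nu_t$ be $t$-admissible. Put $f_t:=-\N\nu_t/t$ and $f:=-\N\nu_h$. We show that $f_t\to f$ in $C^\infty$ near $\theta^0$. By Lemmas~\ref{lem:variation}, \ref{lem:intertwine} and~\ref{lem:positive}, the proposition then holds for every sufficiently small $t$, with $c=t\,\B G_{\sigma_h}(y^0)/8$.

First, we show that $\nu_t/t\to\nu_h$ vaguely. Fix $1<p<\frac{2n}{2n-1}$ and a nonnegative $\phi\in C_c^\infty(\R^n)$. For all $y,a\in\R^n$,
\[
|\phi(y+a)-\phi(y)-\langle\nabla\phi(y),a\rangle|\leq C\min(|a|,|a|^2)\leq C|a|^p.
\]
We have $\nabla\Psi_t=y+a$ with $a_k=t\,y_k\partial_kf_t$. Let $U\subset\R^n_+$ be a bounded set containing $\R^n_+\cap\operatorname{supp}\phi$. By \eqref{eq:newton}, $\int_U|a|^p\,dy\leq Ct^p$. Since $tLf_t=\nu_t$, we also have
\[
\int\langle\nabla\phi,a\rangle\,dy=-\int\phi\,d\nu_t.
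\]
Restricting the left side of (iii) to $U$, we obtain
\[
\int\phi\,d\nu_t\geq\int_{\Omega_t}\phi\,dy-Ct^p.
\]
Divide by $t$. It follows that every vague limit of $\nu_t/t$ is at least $\nu_h$. By (i), its mass is at most $\|\nu_h\|$. So it equals $\nu_h$.

The masses are bounded and the Newton kernel tends to zero at infinity. Hence $f_t\to f$ as distributions, and $f_t$ is bounded in $L^1_\loc$. In particular, the convex functions $\Psi_t$ converge to $\psi_0$ in $L^1_\loc$, and so locally uniformly. By (ii) and Fact~\ref{fac:reg}, they converge smoothly on a ball about $\theta^0$. On this ball, $f_t$ solves the linear equation
\[
\Big(\int_0^1\big(\nabla^2(\psi_0+stf_t)\big)^{-1}ds\Big)^{ij}\,\partial_{\theta^i}\partial_{\theta^j}f_t=0.
\]
Its coefficients converge smoothly to those of an elliptic operator. Interior estimates and the $L^1$ bound give the required convergence.
\end{proof}

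\section{Truncation of polytopes}\label{sec:trunc}

In this section, we cut a small copy of $\Omega_t$ from a polytope. We show that the rescaled potentials converge to an admissible function, and we prove Proposition~\ref{prop:key}.

\begin{setting}\label{set:trunc}
Fix $t$ and $c$ as in Proposition~\ref{prop:flat}. Let $P\in\K$ be a rational simple polytope, with coordinates adapted to a vertex $v$. Let $X$ and $F$ be as in Fact~\ref{fac:orbifold}. After translating $\psi_P$, we may assume that $\partial_kF(0)=1$ for all $k$. Then \eqref{eq:KE} gives $F(0)=0$. In the chart at $v$, we have $dV=e^{-F}dy$.

For small $\rho>0$, put
\[
K:=P\setminus(v+\rho\,\Omega_t),\qquad\delta:=|P|-|K|=\rho^n|\Omega_t|.
\]
By \eqref{eq:h}, $K$ is a polytope with at most two new facets. Its barycenter $b$ satisfies $|b|\leq C\delta$. In this section, all limits are taken as $\rho\to0$, and constants may depend on $P$.

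Normalize $\psi_{K-b}$ as in Lemma~\ref{lem:cont}. Let $a$ be the minimum point of the strictly convex proper function
\begin{equation}\label{eq:norm}
a\longmapsto\int\psi_{K-b}(\theta+a)\,e^{-\psi_P(\theta)}d\theta+|P|\langle b,a\rangle.
\end{equation}
We define
\[
\psi(\theta):=\psi_{K-b}(\theta+a)+\langle b,\theta\rangle,\qquad\varphi:=\psi-\psi_P,\qquad\chi:=\varphi-\langle b,\theta\rangle.
\]
Then $\nabla\psi(\R^n)=\inte K$ and
\begin{equation}\label{eq:ratio}
\det\nabla^2\psi=e^{-\chi}\det\nabla^2\psi_P.
\end{equation}
\end{setting}

\subsection{The mass estimate}

\begin{lemma}\label{lem:normalization}
The function $\varphi$ is orthogonal on $X$ to the components of $\nabla\psi_P$. Moreover, $\|1-e^{-\chi}\|_{L^q(X)}\to0$ for every $q<\infty$.
\end{lemma}

\begin{proof}
The choice of $a$ gives $\int\nabla\psi\,e^{-\psi_P}d\theta=0$. The same identity holds with $\psi_P$ in place of $\psi$. Subtracting and integrating by parts gives $\int\varphi\,\nabla\psi_P\,dV=0$.

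By Lemma~\ref{lem:cont}, the functions \eqref{eq:norm} converge pointwise to the corresponding function for $P$. They are convex and the limit has a unique minimum point, so the minimum points converge. Hence $\psi\to\psi_P$ in $C^\infty_\loc$, and $\chi\to0$ pointwise.

For $\varepsilon>0$, the Legendre transforms of the $\psi$ are therefore uniformly bounded on $(1-\varepsilon)P$ when $\rho$ is small. Writing $s_P$ for the support function of $P$, we get
\[
\psi\geq(1-\varepsilon)s_P-C_\varepsilon,\qquad\psi_P\leq s_P+\psi_P(0).
\]
Thus $\chi\geq-C\varepsilon|\theta|-C_\varepsilon$, with $C$ independent of $\varepsilon$. Since $e^{-\psi_P}$ decays exponentially, the second claim follows by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:mass}
The distribution $\mu:=\Delta\varphi+\chi$ is a positive measure on $X$, and
\[
\|\mu\|\leq(1+o(1))\,\delta,\qquad\int_{B_r}|\varphi|\,dV\leq Cr^2\delta
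\]
for every ball $B_r\subset X$ of radius $r$.
\end{lemma}

\begin{proof}
Take coordinates adapted to any vertex of $P$. Since $K\subset P$, the function $\psi+\langle\one,\theta\rangle$ is convex and nondecreasing in each variable. It therefore extends to a plurisubharmonic function of $z\in\C^n$. Hence $n+\Delta\varphi$ is a positive measure on $X$. On the dense open part, \eqref{eq:ratio} and the arithmetic--geometric mean inequality give
\[
n+\Delta\varphi=g_P^{ij}\psi_{ij}\geq ne^{-\chi/n}\geq n-\chi.
\]
The complement of this part has volume zero. So $\mu\geq0$.

By \eqref{eq:ratio}, $\int e^{-\chi}dV=|K|=|P|-\delta$. Using $e^{-s}-1+s\leq s(1-e^{-s})$, we obtain
\begin{equation}\label{eq:massid}
\|\mu\|=\int\chi\,dV=\delta+\int(e^{-\chi}-1+\chi)\,dV\leq\delta+\|\chi\|_{L^p}\|1-e^{-\chi}\|_{L^q},
\end{equation}
where $1<p<\frac n{n-1}$ and $q$ is the conjugate exponent.

Now $(\Delta+1)\varphi=\mu+\langle b,\theta\rangle\,dV$, and $\theta\in L^p(X)$. By Lemmas~\ref{lem:green} and~\ref{lem:normalization}, $\|\chi\|_{L^p}\leq C(\|\mu\|+\delta)$. The last term of \eqref{eq:massid} is therefore $o(\|\mu\|+\delta)$, which proves the first estimate. The second follows from Lemma~\ref{lem:green}.
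\end{proof}

\subsection{The limit at the vertex}

We rescale by putting
\[
\Psi_\rho(\theta):=\rho^{-1}\big(\psi+\langle\one,\cdot\rangle\big)\big(\theta+(\log\rho)\one\big).
\]
In the chart at $v$, this is the plurisubharmonic function $\rho^{-1}F(\rho y)+f_\rho$, where $f_\rho(z):=\rho^{-1}\varphi(\sqrt\rho\,z)$. The image of its gradient is the interior of $\rho^{-1}(K-v)$, and
\begin{equation}\label{eq:rescaled}
\det\nabla^2\Psi_\rho=\exp\big(\langle\one,\theta\rangle-\rho\Psi_\rho+\langle b,\theta+(\log\rho)\one\rangle\big).
\end{equation}

\begin{lemma}\label{lem:limit}
Along a sequence $\rho\to0$, the functions $\Psi_\rho$ converge locally uniformly on $\R^n$ to a $t$-admissible function $\Psi$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:growth}
\int_{|z|<R}|f_\rho|\,dy\leq C\rho^{-n-1}\cdot\rho R^2\cdot\delta\leq CR^2\qquad(R\leq\rho^{-1/2}).
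\end{equation}
Also, $\rho^{-1}F(\rho y)\to|z|^2$ in $C^\infty_\loc(\C^n)$. Thus the plurisubharmonic functions $\Psi_\rho$ are bounded in $L^1_\loc(\C^n)$. A subsequence converges in $L^1_\loc(\C^n)$ to a function $\Psi=\psi_0+f$. By convexity, the convergence is locally uniform in $\theta$.

We verify condition (i) of Definition~\ref{def:adm}. Let $\phi\in C_c^\infty(\C^n)$ be invariant with $0\leq\phi\leq1$, and put $\phi_\rho(z):=\phi(z/\sqrt\rho)$. The rescaled metrics converge smoothly to the flat metric. Hence
\[
\int f\,L\phi\,dy=\lim\rho^{-n}\int\varphi\,\Delta\phi_\rho\,dV=\lim\rho^{-n}\Big(\int\phi_\rho\,d\mu-\int\phi_\rho\chi\,dV\Big).
\]
By Lemma~\ref{lem:mass}, $\rho^{-n}\int\phi_\rho|\chi|\,dV=O(\rho)+O(\delta|\log\rho|)$, which tends to zero. The same lemma then shows that the limit lies in $[0,|\Omega_t|]$. So $\nu:=Lf$ is a positive measure with $\|\nu\|\leq|\Omega_t|$.

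The function $f+\N\nu$ is harmonic. By \eqref{eq:newton} and \eqref{eq:growth}, its $L^1$ norm on $\{|z|<R\}$ is $O(R^2)$. By the mean value property, it vanishes. This proves (i).

Since $|b\log\rho|\to0$, the right side of \eqref{eq:rescaled} converges locally uniformly to $e^{\langle\one,\theta\rangle}$. The weak continuity of Monge--Amp\`ere measures gives (ii).

Finally, let $\phi\in C_c^\infty(\R^n)$ be nonnegative. For small $\rho$, a change of variables gives
\[
\int\phi(\nabla\Psi_\rho)\det\nabla^2\Psi_\rho\,d\theta=\int_{\R^n_+\setminus\Omega_t}\phi\,dy.
\]
The gradients converge almost everywhere, and $e^{\langle\one,\theta\rangle}d\theta=dy$. Fatou's lemma gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We work along the sequence of Lemma~\ref{lem:limit}. The polytopes $K-b\in\K$ converge to $P$. By Proposition~\ref{prop:flat}, $\Psi$ is strictly convex near $\theta^0$. By Fact~\ref{fac:reg}, $\Psi_\rho\to\Psi$ smoothly near that point. Put
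\[
\eta:=\nabla\psi\big(\theta^0+(\log\rho)\one\big)=v+\rho\,\nabla\Psi_\rho(\theta^0).
\]
Up to a translation, $g_{K-b}=\rho\,\nabla^2\Psi_\rho$. Proposition~\ref{prop:flat} therefore gives
\[
\Lambda_{K-b}(\eta-b)>c/\rho
\]
for small $\rho$.

Since $\eta\to v$, we have $d_{K-b}(\eta-b)\to0$. Since $v=-\one$, we also have
\[
b+\frac{\eta-b}{1-\kappa\rho}=v+\rho\big(\nabla\Psi(\theta^0)-\kappa\one+o(1)\big).
\]
All components of the vector in parentheses exceed $\kappa>t\max h$. So this point belongs to $K$, and $d_{K-b}(\eta-b)\geq\kappa\rho$. The first assertion follows with $c_n:=\kappa c$, which depends only on $n$.

Suppose now that $P=-P$. We remove from $P$ both $v+\rho\,\Omega_t$ and its reflection in the origin. Then $b=0$ and $\delta=2\rho^n|\Omega_t|$, and the proofs of Lemmas~\ref{lem:normalization} and~\ref{lem:mass} are unchanged. By Fact~\ref{fac:existence}, $\psi_P$ is even about some point. The minimum point of \eqref{eq:norm} is unique, so $\psi$ is even about the same point. Hence $\mu$ gives equal masses to corresponding small neighborhoods of $v$ and $-v$. We again obtain $\|\nu\|\leq|\Omega_t|$ in Lemma~\ref{lem:limit}, and the rest of the proof is the same.
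\end{proof}

\section{Comparison with the standard model}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper}. We write $\psi=\psi_K$ and $g=g_K$, and we take gradients and norms with respect to $g$.

\subsection{The variance function}

\begin{proof}[Proof of Theorem~\ref{thm:upper} (1)]
The assertion on equality is read off from Example~\ref{exm:models}. For the inequality, Lemma~\ref{lem:cont} allows us to assume that $K$ is a rational simple polytope and that $0\neq\xi\in\inte K^\circ$.

Then $\ell$ is smooth and positive on the orbifold $X$. The function $V:=g(\xi,\xi)$ is also smooth on $X$, because it is the squared norm of a Killing field. By \eqref{eq:diff},
\[
|\nabla\ell|^2=V,\qquad\Delta\ell=1-\ell,\qquad\Delta V=-V+|S|^2,
\]
where $S:=\partial_\xi\nabla^2\psi$. The trace of $S$ is $\ell-1$. Its diagonal entry in the direction of $\xi$ is $s:=-\langle\nabla V,\nabla\ell\rangle/V$. Hence
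\begin{equation}\label{eq:bochner}
\Delta V\geq-V+s^2+\frac{(\ell-1-s)^2}{n-1}.
\end{equation}
By continuity, this holds at every point of $X$ where $V>0$.

Put $k:=\min_X(\ell-V)/\ell^2$. Then $V\leq\ell-k\ell^2$, with equality at some point $x$. We must show that $k\geq\frac1{n+1}$.

If $V(x)=0$, then $k=1/\ell(x)$. Minkowski's inclusion $-K\subset nK$ gives $\ell\leq n+1$, as required. If $V(x)>0$, then at $x$ we have
\[
s=-(1-2k\ell),\qquad\Delta V\leq(1-2k\ell)(1-\ell)-2kV.
\]
Substituting these in \eqref{eq:bochner}, we obtain
\[
0\geq\frac{\ell^2}{n-1}(1-2k)\big(1-(n+1)k\big).
\]
This is impossible if $k<\frac1{n+1}$.
\end{proof}

\subsection{The Ricci curvature}

The following is Calabi's estimate \cite{Cal58} for the equation \eqref{eq:KE}. We include the computation.

\begin{lemma}\label{lem:calabi}
The function $w:=|\nabla^3\psi|^2$ satisfies $\Delta w\geq w^2/(2n^2)$.
\end{lemma}

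\begin{proof}
We compute at a point where $g$ is the identity matrix. Put $S_{ijkl}:=\psi_{ijp}\psi_{klp}$ and $T:=\psi_{ijk}\psi_{iab}\psi_{jbc}\psi_{kca}$. By \eqref{eq:diff}, we have $\Delta g^{ij}=\delta_{ij}+\psi_{iab}\psi_{jab}$. The product rule and \eqref{eq:diff} then give
\[
\Delta w=w+2|\nabla^4\psi|^2-6\psi_{ijkl}S_{ijkl}+3|S|^2+2T=w+|A|^2+|B|^2,
\]
where
\[
A_{ijkl}:=\psi_{ijkl}-S_{ijkl},\qquad B_{ijkl}:=\psi_{ijkl}-S_{iljk}-S_{jlik}.
\]
The tensor $D:=A-B$ satisfies $D_{iikk}+D_{ijji}=2w$. Each of these two traces is at most $n|D|$, so $|D|\geq w/n$. Since $|A|^2+|B|^2\geq|D|^2/2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} (2)]
We regard $d_K$ as a function on $T\R^n$. It is the infimum of the functions $\ell$ over $\xi\in K^\circ$. Part (1) gives $|\nabla\ell|^2\leq\ell$, so $\sqrt{d_K}$ is $\frac12$-Lipschitz.

Fix $x\in T\R^n$ and put $R:=\sqrt{d_K(x)}$. On the closed ball of radius $R$ about $x$, we have $d_K\geq R^2/4$. This ball therefore projects into a compact subset of $\R^n$, and so it is compact.

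Let $r$ be the distance from $x$, and put $u:=R^2-r^2$. The Ricci curvature of $T\R^n$ is positive by Fact~\ref{fac:curv}. Hence $\Delta u\geq-4n$ in the barrier sense, and $|\nabla u|^2\leq4R^2$. At a positive maximum of $u^2w$ on the ball, we have $\nabla\log w=-2\nabla\log u$. Lemma~\ref{lem:calabi} then gives
\[
0\geq\Delta\log(u^2w)\geq\frac w{2n^2}-\frac{8n}u-\frac{24R^2}{u^2}.
\]
Thus $u^2w\leq16n^2(n+3)R^2$ on the ball. Evaluating at $x$, we obtain $w\leq16n^2(n+3)/d_K$.

Finally, \eqref{eq:Ric} and the Cauchy--Schwarz inequality show that every eigenvalue of the Ricci tensor has absolute value at most $\frac14(1+\sqrt n)\,w$.
\end{proof}

\begin{remark}
Conjecture~\ref{conj} would have implied that the scalar curvature of $g_K$ is at most $\frac{n(n-1)}{4(n+1)}$. Our construction controls one eigenvalue of the Ricci tensor, and does not decide this weaker statement for $n\geq3$.
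\end{remark}

\end{document}
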